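\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{Binary Codes for Reconstruction from Substring Compositions with Constant Redundancy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The composition multiset of a binary sequence lists the numbers of zeros and ones in each of its substrings. It models the readout of a polymer by mass spectrometry. Since it cannot separate a sequence from its reverse, a code for this channel needs about one redundant bit. For general length $n$, the known codes use $\frac12\log n+O(1)$ bits without errors, and more with errors. This paper closes the gap. For every $t=o(n)$, all but a vanishing fraction of the sequences remain determined up to reversal after the compositions of any $t$ substring lengths are altered arbitrarily. Hence the optimal redundancy for $t$ composition errors is $1+o(1)$ bits. Two bits suffice for a small linear number of errors, while bounded redundancy is impossible for a superlinear number. For the error-free channel, we reconstruct almost every binary sequence in near-quadratic time, which was previously known for alphabets of size at least four. We also give a code with exactly two redundant bits that can be encoded and decoded in deterministic polynomial time. The main proof uses only the first two VT syndromes of the observed weights.
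\end{abstract}

\section{Introduction}
\IEEEPARstart{S}{ynthetic} polymers can store binary data by assigning monomers of different masses to the two symbols \cite{AlOuahabi}. A mass spectrometer reads such a molecule by breaking it and weighing the fragments. The mass of a fragment reveals how many zeros and ones it contains, but not their order. Acharya et al. \cite{Acharya} modeled this readout by the \emph{composition multiset}, which contains the composition of every substring, and asked when it determines the stored sequence.

A sequence and its reverse have the same composition multiset. Acharya et al. proved that this is the only ambiguity when the length $n$ is $7$ or when $n+1$ is a prime or twice a prime, and that further ambiguities exist for all other lengths. Three questions follow. How much redundancy removes these ambiguities? How much more is needed when some masses are read incorrectly? How fast can a typical sequence be reconstructed?

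The first question was studied by Pattabiraman et al. \cite{Pattabiraman}. They forced every prefix to differ in weight from the suffix of the same length, and obtained codes with $\frac12\log n+O(1)$ redundant bits. Gupta and Mahdavifar \cite{Gupta} enlarged these codes by an algebraic method. To our knowledge, no code with bounded redundancy was known for general $n$. We show that only a fraction $2^{-\Omega(\sqrt n)}$ of the sequences are ambiguous beyond reversal. We also construct, for every large $n$, a code with two redundant bits and with polynomial-time encoding and decoding.

For the second question, Pattabiraman et al. \cite{Pattabiraman} corrected $t$ composition errors with $O(t^2\log n)$ redundant bits, and with $O(\log n+t)$ bits when decoding may be exponential in $t$. Banerjee et al. \cite{Banerjee} considered inserted and deleted compositions, and Ye and Elishco \cite{Ye} considered reconstruction from a part of the multiset. Our main result is that errors cost almost nothing. The optimal redundancy is $1+o(1)$ bits for every $t=o(n)$, and it is at most two bits for $t\le\epsilon_0n$, where $\epsilon_0>0$ is an absolute constant. This holds even if each error destroys all compositions of one length. The linear range of $t$ is the best possible up to the constant.

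For the third question, Acharya et al. \cite{Acharya} gave a backtracking algorithm that reconstructs a random sequence in near-quadratic time over alphabets of size at least four. This time is essentially optimal, as the multiset has $\binom{n+1}{2}$ elements. Their analysis rests on the transience of a random walk, which fails in the binary case. We obtain near-quadratic time for random binary sequences by a different algorithm, which solves one linear system over $\F_2$.

Our use of VT syndromes follows the work of Sun and Ge \cite{SunGe} on correcting two edits. They compare two confusable sequences through low-order VT syndromes. We apply such syndromes to compositions. The first-order VT syndromes of the observed weights give the sums of mirrored symbols, as already noted in \cite{Acharya}. The second-order syndromes give the periodic autocorrelation of a differential sequence. The main new step is a counting argument with cyclic codes, which shows that these two pieces of information separate a balanced sequence from all others with high probability.

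Polynomial descriptions of autocorrelations are classical \cite{Rosenblatt}. They link uniqueness without errors to the irreducibility of random polynomials, which is known under the Riemann hypothesis for Dedekind zeta functions \cite{Breuillard}. Our results are unconditional and do not use irreducibility.

Section \ref{sec:pre} fixes the notation and collects the tools. Section \ref{sec:condition} gives a sufficient condition for reconstruction. Sections \ref{sec:errors}, \ref{sec:algorithm}, and \ref{sec:encoder} treat error correction, fast reconstruction, and explicit encoding, in this order. Section \ref{sec:conclusion} lists the questions that remain.

\section{Preliminaries}\label{sec:pre}

\subsection{Notations}

Let $\Sigma=\{0,1\}$ and $[n]=\{1,\ldots,n\}$. For $\bx=x_1\cdots x_n\in\Sigma^n$, its number of ones is $\mathrm{wt}(\bx)$ and its reverse is $R(\bx)=x_n\cdots x_1$. Logarithms have base $2$, $H$ is the binary entropy function, and $\tilde O$ hides powers of $\log n$. Throughout, $n$ is sufficiently large, and
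\[
N\triangleq n+1,\qquad m\triangleq\lfloor n/2\rfloor .
\]

We work in the ring $\cR\triangleq\F_2[X]/(X^N-1)$. An element $f=\sum_if_iX^i$ is also viewed as a word whose coordinates are indexed modulo $N$, and $|f|$ is its Hamming weight. Coordinates are called consecutive in the cyclic sense. The map $f\mapsto f^*\triangleq f(X^{-1})$ is a ring automorphism, and $f$ is \emph{symmetric} if $f=f^*$. The coordinates split into the $m$ \emph{pairs} $\{i,-i\}$ with $i\in[m]$ and at most two \emph{fixed coordinates}, namely $0$ and, for even $N$, $N/2$.

\subsection{Error Models and Codes}

The composition of a binary substring is equivalent to its length together with its weight. For $\ell\in[n]$, let $C_\ell(\bx)$ be the multiset of the weights of the $n-\ell+1$ substrings of $\bx$ of length $\ell$. The \emph{composition multiset} is $C(\bx)\triangleq(C_1(\bx),\ldots,C_n(\bx))$. Define
\[
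\Delta(\bx,\by)\triangleq|\{\ell\in[n]:C_\ell(\bx)\ne C_\ell(\by)\}|.
\]

A \emph{composition error} replaces one element of some $C_\ell(\bx)$ by another value \cite{Pattabiraman}. A \emph{length error} replaces a whole multiset $C_\ell(\bx)$ by an arbitrary multiset. Length errors therefore include composition errors, as well as insertions and deletions of compositions. A code $\mathcal C\subseteq\Sigma^n$ corrects $t$ length errors if $\Delta(\bx,\by)>2t$ for all distinct $\bx,\by\in\mathcal C$. Its redundancy is $n-\log|\mathcal C|$.

\begin{lemma}\label{lem:lower}
A code that corrects $t\ge0$ composition errors has redundancy at least $1-O(2^{-n/2})$, and also at least $\min\{n,\lfloor2t/n\rfloor\}$.
\end{lemma}
\begin{IEEEproof}
The code contains at most one of $\bx$ and $R(\bx)$, and there are $2^{\lceil n/2\rceil}$ palindromes. This gives the first bound. Next, let $j=\min\{n,\lfloor2t/n\rfloor\}$. If two sequences agree outside their first $j$ positions, at most $jn\le2t$ substrings have different weights. Then $t$ errors on each side produce a common output. Hence the code has at most $2^{n-j}$ words.
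\end{IEEEproof}

\subsection{Useful Tools}

\subsubsection{High Order VT Syndromes}
We apply the VT syndromes, in the form used in \cite{SunGe}, to the histogram of a multiset $C$ of weights. This gives $\mathrm{VT}^{(1)}(C)=\sum_{w\in C}w$ and $\mathrm{VT}^{(2)}(C)=\sum_{w\in C}w(w+1)/2$. For $\ell\in[n]$, set
\[
M_\ell\triangleq\mathrm{VT}^{(1)}(C_\ell(\bx)),\qquad
Q_\ell\triangleq2\,\mathrm{VT}^{(2)}(C_\ell(\bx))-M_\ell=\sum_{w\in C_\ell(\bx)}w^2 .
\]
We also set $M_0=M_N=Q_0=Q_N=0$.

\subsubsection{Differential Sequences}
Let $a_i=x_1+\cdots+x_i$ for $0\le i\le n$, and read the indices modulo $N$. The cyclic differential sequence $(a_i-a_{i-1})_i$ equals $x_i$ at $i\in[n]$ and $-\mathrm{wt}(\bx)$ at $i=0$. Its reduction modulo $2$ is
\[
\psi(\bx)\triangleq\mathrm{wt}(\bx)+\sum_{i=1}^nx_iX^i\in\cR .
\]
The map $\psi$ is a bijection from $\Sigma^n$ onto the words of even weight, and $\psi(R(\bx))=\psi(\bx)^*$.

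\subsubsection{Cyclic Codes}
The ideals of $\cR$ are the binary cyclic codes of length $N$. They correspond to the divisors of $X^N-1$.

\begin{lemma}\label{lem:cyclic}
Let $I$ be an ideal of dimension $r$, and let $0\le\alpha\le\frac12$.
\begin{enumerate}
\item The restriction of $I$ to any $r$ consecutive coordinates is a bijection onto $\F_2^r$. In particular, $|f|\ge N/r$ for every nonzero $f\in I$. The annihilator of $I$ is an ideal of dimension $N-r$.
\item If $f$ and $g$ each lie in some ideal of dimension at most $r$, and they agree on $\min\{2r,N\}$ consecutive coordinates, then $f=g$.
\item At most $2^{H(\alpha)r}$ words of $I$ have weight at most $\alpha N$. At most $2^{2H(\alpha)r}$ words of $\cR$ have weight at most $\alpha N$ and lie in some ideal of dimension at most $r$.
\item The ring $\cR$ has $2^{o(N)}$ ideals.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Part 1 is standard \cite[Ch.~7]{MacWilliams}. Part 2 follows because $f+g$ lies in an ideal of dimension at most $2r$.

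Both families in Part 3 are closed under cyclic shifts. In a uniformly random member, each coordinate is therefore one with probability at most $\alpha$, and has entropy at most $H(\alpha)$. The member is determined by $r$ coordinates in the first family and by at most $2r$ in the second. Subadditivity of entropy gives the bounds.

For Part 4, there are fewer than $2\sqrt N$ irreducible polynomials of degree at most $\frac12\log N$. The other irreducible factors of $X^N-1$, counted with multiplicity, number at most $2N/\log N$. Thus there are at most $(N+1)^{2\sqrt N}2^{2N/\log N}$ divisors.
\end{IEEEproof}

\subsection{Relevant Results}

The next lemma is a form of the prefix--suffix technique of \cite{Acharya,Pattabiraman}. Let $p_i$ and $q_i$ be the weights of the prefix and the suffix of $\bx$ of length $i$, and let
\[
\mathcal D\triangleq\{\bx\in\Sigma^n:x_1=x_n=0\text{ and }p_i\ge q_i\text{ for all }i\in[m]\}.
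\]

\begin{lemma}\label{lem:dominant}
We have $|\mathcal D|\ge2^{n-2}/n$. In polynomial time, one can compute a bijection between $[|\mathcal D|]$ and $\mathcal D$ in both directions, and recover any $\bx\in\mathcal D$ from $C(\bx)$.
\end{lemma}
\begin{IEEEproof}
Among the sequences with $x_1=x_n=0$, at least half satisfy $\sum_{i=2}^m(x_i-x_{N-i})\ge0$. For such a sequence, rotate the list of pairs $(x_i,x_{N-i})$, $2\le i\le m$, so that it starts just after a minimum of the partial sums. The result lies in $\mathcal D$, and each result arises at most $m$ times. This proves the size bound. Completions of a partial list of pairs can be counted by dynamic programming on $(i,p_i-q_i)$, so enumerative coding \cite{Cover} gives the bijection.

Let $w=\mathrm{wt}(\bx)$, which is read from $C_n(\bx)$. For $i\in[m]$, the elements of $C_{n-i}(\bx)$ are $w-p_j-q_{i-j}$ with $0\le j\le i$. Those with $0<j<i$ are known by induction on $i$. The remaining two give $\{p_i,q_i\}$, and $p_i\ge q_i$ fixes the order. For odd $n$, the middle symbol follows from $w$.
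\end{IEEEproof}

\begin{lemma}[\cite{Wiedemann}]\label{lem:wiedemann}
Let $A$ be an invertible $k\times k$ matrix over a fixed finite field. A randomized algorithm solves $Av=b$ with probability at least $\frac12$, using $\tilde O(k)$ products of $A$ with vectors and $\tilde O(k^2)$ further field operations.
\end{lemma}

\section{A sufficient condition for a sequence to be reconstructable}\label{sec:condition}

We first determine what the two syndromes reveal. The first identity below is due to \cite{Acharya}.

\begin{lemma}\label{lem:syndromes}
Let $c=\psi(\bx)$ and $D_\ell\triangleq Q_\ell+Q_{N-\ell}$. For every $\ell\in[n]$,
\begin{align}
x_\ell+x_{N-\ell}&=2M_\ell-M_{\ell-1}-M_{\ell+1},\label{eq:first}\\
(cc^*)_\ell&\equiv\tfrac12\,(D_{\ell-1}+D_{\ell+1}-2D_\ell)\pmod2.\label{eq:second}
\end{align}
Moreover, $(cc^*)_0=0$.
\end{lemma}
\begin{IEEEproof}
For $0\le\ell\le N$ we have $M_\ell=\sum_{i=\ell}^na_i-\sum_{i=0}^{n-\ell}a_i$. Hence $M_\ell-M_{\ell+1}=a_\ell-a_{n-\ell}$ for $0\le\ell\le n$. Subtracting two consecutive instances gives (\ref{eq:first}).

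Now consider the $N$ cyclic differences $a_{i+\ell}-a_i$. Those with $0\le i\le n-\ell$ are the weights of the substrings of length $\ell$. The others are the negatives of the weights of the substrings of length $N-\ell$. With $P_\ell\triangleq\sum_ia_ia_{i+\ell}$, it follows that
\[
D_\ell=\sum_{i}(a_{i+\ell}-a_i)^2=2P_0-2P_\ell\qquad(0\le\ell\le N).
\]
Therefore
\[
\sum_i(a_i-a_{i-1})(a_{i+\ell}-a_{i+\ell-1})=2P_\ell-P_{\ell-1}-P_{\ell+1}=\tfrac12(D_{\ell-1}+D_{\ell+1}-2D_\ell).
\]
The left side reduces to $(cc^*)_\ell$ modulo $2$. Finally, $(cc^*)_0\equiv|c|\equiv0\pmod 2$.
\end{IEEEproof}

\begin{definition}
Let $u\ge0$ be an integer. Words $c,c'\in\cR$ are \emph{$u$-close} if
\begin{itemize}
\item the integer sums $c_i+c_{-i}$ and $c'_i+c'_{-i}$ differ for at most $u$ indices $i\in[m]$, and
\item $|cc^*+c'c'^*|\le2u$.
\end{itemize}
A word $c$ is \emph{$u$-rigid} if no word other than $c$ and $c^*$ is $u$-close to it.
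\end{definition}

\begin{theorem}\label{thm:condition}
If $\psi(\bx)$ is $3s$-rigid, then $\Delta(\bx,\by)>s$ for every $\by\notin\{\bx,R(\bx)\}$.
\end{theorem}
\begin{IEEEproof}
Suppose that $\Delta(\bx,\by)\le s$. The two sequences differ in at most $s$ of the values $M_\ell$ and at most $2s$ of the values $D_\ell$. Thus the right sides of (\ref{eq:first}) and (\ref{eq:second}) differ for at most $3s$ and $6s$ indices, respectively. So $\psi(\by)$ is $3s$-close to $\psi(\bx)$, and $\by\in\{\bx,R(\bx)\}$.
\end{IEEEproof}

\section{Codes for correcting composition errors}\label{sec:errors}

In this section we prove that almost all words are rigid, even when $u$ is nearly linear in $N$.

\begin{theorem}\label{thm:rigid}
There is an absolute constant $\epsilon>0$ with the following property. Let $0\le u\le\epsilon N$ and $K\triangleq\min\{\sqrt N,N/(u+1)\}$. The fraction of words in $\cR$ that are not $u$-rigid is $O(2^{-K/200})$, where the implied constant is absolute.
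\end{theorem}

\begin{corollary}\label{cor:codes}
There is an absolute constant $\epsilon_0>0$ such that the following holds for $0\le t\le\epsilon_0n$. All but a fraction
\[
\delta=2^{-\Omega(\min\{\sqrt n,\;n/(t+1)\})}\le\tfrac12
\]
of the sequences $\bx\in\Sigma^n$ satisfy $\Delta(\bx,\by)>2t$ for every $\by\notin\{\bx,R(\bx)\}$. Some code corrects $t$ length errors with redundancy at most $1-\log(1-\delta)\le2$. In particular, for $t=o(n)$, the optimal redundancy is $1+o(1)$, both for length errors and for composition errors.
\end{corollary}
\begin{IEEEproof}
Apply Theorem \ref{thm:rigid} with $u=6t$. The image of $\psi$ is half of $\cR$, so the exceptional fraction at most doubles. Taking $\epsilon_0$ small makes $K$ large enough to absorb the implied constant. Theorem \ref{thm:condition} gives the first assertion. For the code, keep one sequence from each set $\{\bx,R(\bx)\}$ for which $\psi(\bx)$ is $u$-rigid. Lemma \ref{lem:lower} gives the matching lower bound.
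\end{IEEEproof}

To prove Theorem \ref{thm:rigid}, set
\[
\eta\triangleq\min\{0.255\,(1-H(0.495)),\;1/6000\}>0,
\]
and fix $0<\epsilon\le10^{-4}$ with $H(2\epsilon)\le\eta/4$. Let $c$ be uniform in $\cR$. We take a union bound over the difference $d$ between $c$ and a word close to it, grouping the differences by the dimension of the cyclic code they generate.

\subsection{Claims}

Call a nonzero word $d$ \emph{almost symmetric} if $d_i\ne d_{-i}$ for at most $u$ indices $i\in[m]$. For such a word, let
\[
Z(d)\triangleq\{i\in[m]:d_i=d_{-i}=1\},\qquad I(d)\triangleq d\cR+d^*\cR,\qquad r(d)\triangleq\dim I(d).
\]
Then $I(d)^*=I(d)$ and
\begin{equation}\label{eq:Z}
|Z(d)|\ge(|d|-u-2)/2 .
\end{equation}
For fixed $d$, put $\Phi(c)\triangleq dc^*+d^*c$ and define two events:
\begin{itemize}
\item $A(d)$: the equality $c_i=c_{-i}$ holds for at most $u$ indices $i\in Z(d)$;
\item $B(d)$: $|\Phi(c)+dd^*|\le2u$.
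\end{itemize}

\subsubsection{The Difference of Two Close Words}

\begin{claim}\label{cla:difference}
Suppose that $c$ is not $u$-rigid and that $|c+c^*|\le0.501N$. Then $A(d)$ and $B(d)$ both hold for some almost symmetric $d$ with $|d|\le0.251N$.
\end{claim}
\begin{IEEEproof}
Let $c'\notin\{c,c^*\}$ be $u$-close to $c$. Then $c'^*$ is also $u$-close to $c$. Put $d=c+c'$ and $\tilde d=c+c'^*$, and consider a pair on which the integer sums of $c$ and $c'$ agree. If $c_i=c_{-i}$, both $d$ and $\tilde d$ vanish on the pair. Otherwise, one of them is $1$ on both coordinates and the other vanishes on both. Allowing for the other pairs and the fixed coordinates,
\[
|d|+|\tilde d|\le|c+c^*|+4u+4 .
\]
After replacing $c'$ by $c'^*$ if necessary, we have $|d|\le0.251N$.

The integer sum on a pair changes if $d_i\ne d_{-i}$. It also changes if $i\in Z(d)$ and $c_i=c_{-i}$. Hence $d$ is almost symmetric and $A(d)$ holds. The event $B(d)$ holds because $cc^*+c'c'^*=\Phi(c)+dd^*$.
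\end{IEEEproof}

\subsubsection{The Two Syndromes Separately}

\begin{claim}\label{cla:A}
Let $Z'\subseteq[m]$ with $|Z'|\ge4u$. The probability that $c_i=c_{-i}$ for at most $u$ indices $i\in Z'$ is at most $2^{-|Z'|/6}$.
\end{claim}
\begin{IEEEproof}
These equalities are independent events of probability $\frac12$. Hoeffding's inequality gives the bound $e^{-|Z'|/8}\le2^{-|Z'|/6}$.
\end{IEEEproof}

\begin{claim}\label{cla:B}
With $r=r(d)$, we have $\Pr[B(d)]\le2^{1-r/2+H(2u/N)r}$.
\end{claim}
\begin{IEEEproof}
The map $\Phi$ is $\F_2$-linear, with image $\{f+f^*:f\in d\cR\}$. Since $f+f^*$ is unchanged when $f$ is replaced by $f^*$, this image equals $\{f+f^*:f\in I(d)\}$.

The kernel of $f\mapsto f+f^*$ on $I(d)$ consists of the symmetric words of $I(d)$. By Lemma \ref{lem:cyclic}(1), such a word is determined by its coordinates $0,1,\ldots,\lfloor r/2\rfloor$. Hence $\Phi$ has rank at least $r/2-1$, and $\Phi(c)+dd^*$ takes each value with probability at most $2^{1-r/2}$. All its values lie in $I(d)$. By Lemma \ref{lem:cyclic}(3), at most $2^{H(2u/N)r}$ of them have weight at most $2u$.
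\end{IEEEproof}

\subsubsection{The Two Syndromes Together}

\begin{claim}\label{cla:joint}
If $d$ is almost symmetric, $|d|>0.03N$, and $r(d)<0.51N$, then
\[
\Pr[A(d)\cap B(d)]\le2^{-N/6000}\Pr[B(d)].
\]
\end{claim}
\begin{IEEEproof}
Consider the two windows of coordinates
\[
W_1=\{i:-0.244N\le i\le0.244N\},\qquad W_2=\{i:0.256N\le i\le0.744N\}.
\]
Each consists of at most $N-r(d)$ consecutive coordinates. All but $0.012N+1$ pairs lie inside one of them, while (\ref{eq:Z}) gives $|Z(d)|\ge0.0149N$. So one window $W$ contains the pairs indexed by a set $Z'\subseteq Z(d)$ with $|Z'|\ge0.001N\ge4u$.

Let $J$ be the annihilator of $I(d)$. It has dimension $N-r(d)$, and $J^*=J$. Thus $\Phi$ is constant on each coset of $J$. By Lemma \ref{lem:cyclic}(1), the restriction of $c$ to $W$ is uniform on each coset of $J$. Therefore this restriction is independent of $\Phi(c)$.

The event $A(d)$ implies the event of Claim \ref{cla:A} for $Z'$. The latter depends only on the coordinates in $W$, so it is independent of $B(d)$. The claim follows.
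\end{IEEEproof}

\subsection{Proof of Theorem \ref{thm:rigid}}

The weight $|c+c^*|$ is twice a binomial variable with $m\le N/2$ fair trials. It exceeds $0.501N$ with probability $2^{-\Omega(N)}$, so we may discard these unbalanced words. By Claim \ref{cla:difference}, it remains to sum $\Pr[A(d)\cap B(d)]$ over all almost symmetric $d$ with $|d|\le0.251N$. Write $r=r(d)$. The following three cases cover all such $d$.

\subsubsection{$r\le K/20$}
By Lemma \ref{lem:cyclic}(2), there are at most $2^{K/10}$ such words. By Lemma \ref{lem:cyclic}(1), each has $|d|\ge20N/K\ge20(u+1)$. Then (\ref{eq:Z}) gives
\[
|Z(d)|\ge0.45|d|\ge9N/K\ge\max\{4u,9K\},
\]
where the last step uses both bounds in the definition of $K$. Claim \ref{cla:A} yields $\Pr[A(d)]\le2^{-3K/2}$. The total contribution is at most $2^{-K}$.

\subsubsection{$r>K/20$ and $|d|\le0.03N$}
Since $2H(0.03)<0.39$, Lemma \ref{lem:cyclic}(3) shows that there are at most $2^{0.39r}$ such words for each $r$. Since $H(2\epsilon)<0.01$, Claim \ref{cla:B} gives $\Pr[B(d)]\le2^{1-0.49r}$. The total contribution is at most
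\[
\sum_{r>K/20}2^{1-0.1r}=O(2^{-K/200}).
\]

\subsubsection{$|d|>0.03N$}
Fix the ideal $I=I(d)$, and let $L=\lfloor r/2\rfloor+1$. Describe $d$ by the string $d_0\cdots d_{L-1}$ and by the set of indices $i\in[m]$ with $d_i\ne d_{-i}$. These data give $d$ on at least $r$ consecutive coordinates centered at $0$, so they determine $d\in I$. There are at most $2^{H(\epsilon)N}\le2^{\eta N/4}$ choices for the set. Also, Claim \ref{cla:B} gives $\Pr[B(d)]\le2^{1-r/2+\eta N/4}$.
\begin{itemize}
\item Suppose that $r<0.51N$. The string has at most $2^{r/2+1}$ values. By Claim \ref{cla:joint}, the contribution of $I$ is at most
\[
2^{r/2+1+\eta N/4}\cdot2^{1-r/2+\eta N/4}\cdot2^{-N/6000}\le2^{2-\eta N/2}.
\]
\item Suppose that $r\ge0.51N$. The string has length $L>0.255N$ and weight at most $(|d|+u)/2+2\le0.126N<0.495L$. So it has at most $2^{H(0.495)L}$ values. The contribution of $I$ is at most
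\[
2^{H(0.495)(r/2+1)+\eta N/4}\cdot2^{1-r/2+\eta N/4}\le2^{2-\eta N/2}.
\]
\end{itemize}
By Lemma \ref{lem:cyclic}(4), the sum over all ideals is $2^{-\Omega(N)}$.

Since $K\le\sqrt N$, the three contributions and the unbalanced words together have probability $O(2^{-K/200})$. This proves Theorem \ref{thm:rigid}.

\section{Reconstruction in near-quadratic time}\label{sec:algorithm}

The first-order syndromes leave one binary choice for each pair with $x_i\ne x_{N-i}$. We now show that the second-order syndromes impose linear equations on these choices. For $T\subseteq[m]$, let $V_T$ be the span of $\{X^i+X^{-i}:i\in T\}$, and put
\[
\tau_T\triangleq\sum_{i\in T}(X^i+X^{-i}),\qquad \Lambda_T(z)\triangleq z^2+\tau_Tz\quad(z\in V_T).
\]
The map $\Lambda_T$ is linear because $\cR$ has characteristic two, and $\Lambda_T(\tau_T)=0$. Call $T$ \emph{good} if $\ker\Lambda_T=\{0,\tau_T\}$. Call $\bx$ good if the set $T(\bx)\triangleq\{i\in[m]:x_i\ne x_{N-i}\}$ is good.

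\begin{theorem}\label{thm:algorithm}
All but a fraction $2^{-\Omega(\sqrt n)}$ of the sequences in $\Sigma^n$ are good. From $C(\bx)$, every good $\bx$ can be recovered up to reversal in deterministic time $O(n^3)$. It can also be recovered in randomized time $\tilde O(n^2)$, with probability at least $1-1/n$.
\end{theorem}
\begin{IEEEproof}
Let $T=T(\bx)$ and $c=\psi(\bx)$. The sequences with the same sums $x_\ell+x_{N-\ell}$ as $\bx$ arise by swapping the two symbols in some of the pairs indexed by $T$. They have the same weight as $\bx$, and their images under $\psi$ form the coset $c+V_T$. Every $f$ in this coset has $f+f^*=\tau_T$. Hence
\begin{equation}\label{eq:linear}
(f+z)(f+z)^*=ff^*+\Lambda_T(z)\qquad\text{for all }z\in V_T .
\end{equation}
If $z\in\ker\Lambda_T$, then $c+z$ is $0$-close to $c$. So $\bx$ is good whenever $c$ is $0$-rigid, and Theorem \ref{thm:rigid} with $u=0$ gives the first assertion.

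The decoder computes all $M_\ell$ and $Q_\ell$ in time $\tilde O(n^2)$. By Lemma \ref{lem:syndromes}, it obtains the sums $x_\ell+x_{N-\ell}$, the set $T$, and the product $cc^*$. It forms the sequence with these sums that has the one in position $i$ for every $i\in T$. Let $f$ be its image under $\psi$. By (\ref{eq:linear}), the word $z=f+c$ solves
\begin{equation}\label{eq:system}
\Lambda_T(z)=ff^*+cc^*,\qquad z\in V_T .
\end{equation}
If $\bx$ is good, the solutions give exactly $c$ and $c^*$. Gaussian elimination finds them in time $O(n^3)$.

For the faster algorithm, we may assume that $|T|\ge2$. Set the first unknown to zero, which selects one of the two solutions. The system becomes $Ev=b$, where $E$ is an $N\times k$ binary matrix of rank $k=|T|-1$. Multiplying by $E$ takes time $\tilde O(n)$, using fast polynomial multiplication.

Choose a uniformly random $k\times N$ Toeplitz matrix $S$ over $\F_4$. Multiplying by $S$ also takes time $\tilde O(n)$. For each nonzero $v\in\F_4^k$, the vector $Ev$ is nonzero, and so $SEv$ is uniform in $\F_4^k$. The expected number of one-dimensional subspaces of $\ker(SE)$ is therefore
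\[
\frac{4^k-1}{3\cdot4^k}<\frac13 .
\]
Thus $SE$ is invertible with probability at least $\frac23$. Apply Lemma \ref{lem:wiedemann} to $SEv=Sb$, stop it at its time bound, and test whether $Ev=b$. One trial takes time $\tilde O(n^2)$ and succeeds with probability at least $\frac13$. Hence $O(\log n)$ trials suffice.
\end{IEEEproof}

\begin{corollary}\label{cor:decode}
For fixed $t$, the code of Corollary \ref{cor:codes} can be decoded from $t$ length errors in time $O(n^{t+3})$.
\end{corollary}
\begin{IEEEproof}
Guess a set of $t$ lengths that contains the corrupted ones. These lengths enter at most $3t$ instances of (\ref{eq:first}) and at most $6t$ instances of (\ref{eq:second}). Guess the values in $\{0,1,2\}$ of the affected sums, and solve (\ref{eq:system}) with the affected coordinates omitted. If there are at most two solutions, test whether they give a sequence whose multiset agrees with the received one outside $t$ lengths.

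For the correct guess, every solution gives a word that is $3t$-close to $\psi(\bx)$. By rigidity, the solutions are then exactly $\bx$ and $R(\bx)$. Any sequence $\by$ that passes the test has $\Delta(\bx,\by)\le2t$, so it is one of these two.
\end{IEEEproof}

\section{Codes with two redundant bits}\label{sec:encoder}

Corollary \ref{cor:codes} does not provide an encoder. This section gives one for the error-free channel.

\begin{theorem}\label{thm:encoder}
For every sufficiently large $n$, there is a code $\mathcal C\subseteq\Sigma^n$ of size $2^{n-2}$ whose words have distinct composition multisets. Encoding a message, and recovering it from the composition multiset of its codeword, both take deterministic polynomial time.
\end{theorem}

We store good sequences directly. Every other sequence is compressed, and the saved space pays for storing it in $\mathcal D$. Compressing the words that violate a constraint is familiar from sequence replacement \cite{Wijngaarden}. Here the compression comes from the counting in Section \ref{sec:errors}.

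\begin{lemma}\label{lem:compress}
A set $T\subseteq[m]$ that is not good can be encoded by at most $m-\sqrt N/20$ bits. Encoding and decoding take deterministic polynomial time.
\end{lemma}
\begin{IEEEproof}
Find $z\in\ker\Lambda_T\setminus\{0,\tau_T\}$ by Gaussian elimination. The word $z'=z+\tau_T$ is also in this set, and $zz'=0$. Both words are symmetric, so $I(z')$ lies in the annihilator of $I(z)$. Thus $r(z)+r(z')\le N$, and we may assume that $r\triangleq r(z)\le N/2$.

The set $T$ belongs to
\[
\mathcal A(z)\triangleq\{T'\subseteq[m]:Z(z)\subseteq T'\text{ and }z^2+\tau_{T'}z=0\},
\]
which we view as an affine subspace of $\F_2^m$. For uniform $c\in\cR$, the set $\{i\in[m]:c_i\ne c_{-i}\}$ is uniform. It lies in $\mathcal A(z)$ exactly when $A(z)$ and $B(z)$ hold with $u=0$. Therefore
\[
\dim\mathcal A(z)=m+\log\Pr[A(z)\cap B(z)].
\]
We record one bit for the case below, then a description of $z$, and then the coordinates of $T$ in a canonical affine basis of $\mathcal A(z)$.
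\begin{itemize}
\item Suppose that $|z|>0.03N$. Factor $X^N-1$ \cite{Berlekamp}, and specify $I(z)$ by the mixed-radix index of the exponents in its generator polynomial. This takes $o(N)$ bits by Lemma \ref{lem:cyclic}(4). Then record $z_0,\ldots,z_{\lfloor r/2\rfloor}$, which determine $z$. Claims \ref{cla:B} and \ref{cla:joint} give $\dim\mathcal A(z)\le m+1-r/2-N/6000$. The total length is $m-\Omega(N)$.

\item Suppose that $|z|\le0.03N$. By averaging, some window of $2r$ consecutive coordinates has weight at most $0.06r$. Record $r$, the position of this window, and its content by enumerative coding. This takes at most $0.39r+O(\log N)$ bits. The periodic extension of $z$ satisfies a linear recurrence of order $r$, so the Berlekamp--Massey algorithm \cite{Massey} recovers $z$ from the window.

If $r\ge\sqrt N/2$, Claim \ref{cla:B} gives $\dim\mathcal A(z)\le m+1-r/2$. The total length is then at most $m-0.055\sqrt N+O(\log N)$. If $r<\sqrt N/2$, then $\Pr[A(z)]=2^{-|z|/2}\le2^{-N/(2r)}\le2^{-\sqrt N}$. The total length is then at most $m-0.8\sqrt N+O(\log N)$.
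\end{itemize}
In each case the total is at most $m-\sqrt N/20$ for large $N$. The length of each field is determined by the earlier fields, so the description can be padded to a fixed length.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:encoder}]
Given a message $\boldsymbol w\in\Sigma^{n-2}$, form $\bx=1\boldsymbol w0$ and test by Gaussian elimination whether it is good. If it is, output $\bx$.

Otherwise, note that $\bx$ is determined by $T(\bx)$ and its first $n-m$ symbols. By Lemma \ref{lem:compress}, it has a description of a fixed length at most $n-\sqrt N/20$. For large $n$ this is less than $n-2-\log n\le\log|\mathcal D|$. Output the word of $\mathcal D$ indexed by this description.

The decoder computes the sum of the first and last symbols of the codeword from (\ref{eq:first}). If the sum is $1$, the codeword is good. Theorem \ref{thm:algorithm} recovers it up to reversal, and the first symbol fixes the orientation. If the sum is $0$, the codeword lies in $\mathcal D$. Lemma \ref{lem:dominant} recovers it and its index, and Lemma \ref{lem:compress} then recovers $\boldsymbol w$.
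\end{IEEEproof}

\section{Conclusion}\label{sec:conclusion}

We have determined the optimal redundancy of binary codes for substring compositions up to $o(1)$ bits, for every sublinear number of errors. The same two VT syndromes give a near-quadratic reconstruction algorithm for almost all binary sequences and an efficient code with two redundant bits.

Several algorithmic questions remain. The efficient encoder of Theorem \ref{thm:encoder} covers only the error-free channel, and the decoder of Corollary \ref{cor:decode} is polynomial only for fixed $t$. It would be interesting to encode and decode a linear number of errors in polynomial time with constant redundancy. We have also made no attempt to optimize $\epsilon_0$, and we have not treated the ternary alphabet.

\end{document}
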